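\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Ultraviolet Conjecture}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[The ultraviolet expansion of the exact $g$-function]{The ultraviolet expansion of the exact $g$-function\\ for pairs of Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

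\begin{abstract}
We prove that the exact $g$-functions of the $ADET$ scattering theories have convergent ultraviolet expansions, as predicted by conformal perturbation theory. The main step concerns a ratio of Fredholm determinants and is valid for all pairs of $ADET$ diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The ultraviolet conjecture}
The \emph{$g$-function} of Affleck--Ludwig \cite{AL} measures the entropy of a boundary in a two-dimensional quantum field theory. For massive integrable theories with diagonal scattering, Dorey--Fioravanti--Rim--Tateo \cite{DFRT} proposed an exact formula for it as a function of the length $r$ of the boundary. The formula is built from the solution of the thermodynamic Bethe ansatz (TBA) equations, and it was found by resumming an expansion at large $r$. Conformal perturbation theory describes the opposite regime. It predicts that, for small $r$, the function $\log g$ is a linear term plus a power series in a definite fractional power of $r$. We call \emph{ultraviolet conjecture} the assertion that the exact formula has this property. The prediction appears
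\begin{itemize}
\item for the Lee--Yang model in Dorey--Runkel--Tateo--Watts \cite[4.3.2]{DRTW} and, for the exact formula, in \cite[(4.5), (5.28)]{DFRT};
\item for the $ADE$ theories in Dorey--Lishman--Rim--Tateo \cite[section~8]{DLRT}, who also list reflection factors for all types $ADET$.
\end{itemize}
The evidence for it is as follows.
\begin{itemize}
\item The value at $r=0$ was obtained in \cite{DFRT} and \cite{DLRT} by replacing the solution of the TBA equations with its plateau value.
\item For the Lee--Yang model, the linear term was computed in \cite{DRTW}, assuming the form of the expansion.
\item Further coefficients were fitted numerically and compared with perturbation theory, for the Lee--Yang model in \cite{DFRT} and for the three-state Potts model in \cite{DLRT}.
\end{itemize}
On the rigorous side, Hilfiker--Runkel \cite{HR} proved existence and uniqueness for the TBA equations. We know of no interacting model for which an expansion of the exact $g$-function of the predicted form had been proved, even as an asymptotic series.

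We prove the conjecture, with convergence, for all interacting $ADET$ theories. The difficult part of the formula is a ratio of two Fredholm determinants, cf.\ \cite{Pozsgay} \cite{CK1}. We treat this ratio for the TBA equations of an arbitrary pair of $ADET$ diagrams \cite{QRT} with positive masses. This covers the parity invariant homogeneous sine-Gordon models, whose $g$-functions are used in the study of gluon amplitudes \cite{HISS}. The same ratio occurs in the crosscap entropy of Caetano--Komatsu \cite{CK2}.

Our theorems concern the function defined by the exact formula. We do not identify its higher coefficients with integrals of conformal correlation functions. For the minimal reflection factors of type $T_n$, one expects in addition that every other coefficient vanishes. We prove this refinement only for $n=1$, the Lee--Yang model.

\subsection{On the proof}
It is an idea of Al.~Zamolodchikov \cite{Zam} that the periodicity of the $Y$-system dictates the powers of $r$ in ultraviolet expansions. Periodicity is now a theorem \cite{FZ} \cite{Keller} \cite{IIKNS}. To bring it to bear on determinants, we write $r=2e^{-R}$ and continue analytically in $R$. For complex $R$, the TBA equations live on a contour whose two ends lie at different heights. When the difference of heights is a period of the $Y$-system, the real solution can be transplanted to the new contour. The first derivative of the periodicity identity allows us to transplant the resolvent of the linearized equation as well. The logarithmic derivative of the ratio of determinants then changes by an integral over one period, and the second derivative of the periodicity identity shows that this integral vanishes. Thus the ratio is a single valued function of a fractional power of $r$, and its singularity at the origin is removable.

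\subsection{Contents}
Section~\ref{s:statement} contains the statements and the plan of the proof. Section~\ref{s:real} gives estimates on the real line which are uniform as $r\to0$, and section~\ref{s:complex} passes to complex $R$. The $Y$-system enters in section~\ref{s:Y}. We transplant the solution and the resolvent in section~\ref{s:twist} and prove the theorem on determinants in section~\ref{s:monodromy}. Section~\ref{s:reflection} deals with the reflection factors and section~\ref{s:LY} with the Lee--Yang model.

\section{The conjecture}\label{s:statement}

\subsection{The TBA equations}
By a \emph{diagram} we mean a Dynkin diagram of type $A$, $D$ or $E$, or a tadpole $T_n$. The latter is the chain $1,\dots,n$ with a loop at $n$. The loop contributes an entry $1$ to the adjacency matrix, and the Coxeter number of $T_n$ is $2n+1$. Let $\Delta$ and $\Delta'$ be diagrams with Coxeter numbers $h$ and $h'$, and let $I$ be the product of their vertex sets. Their adjacency matrices define commuting symmetric operators $A$ and $A'$ on $\R^I$. Put
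\[
B=A-A',\qquad \eta=\pi/h,\qquad P=h+h'.
\]
The eigenvalues of $A$ have the form $2\cos s\eta$ with integers $0<s<h$, and the value $s=1$ occurs. We write $\hat f(k)=\int e^{ik\theta}f(\theta)\,d\theta$ and define matrix valued kernels by
\[
\hat\chi(k)=(2\cosh\eta k-A)^{-1},\qquad \phi=-B\chi .
\]
Fix a vector $m$ with positive entries such that $Am=(2\cos\eta)\,m$. The functions
\[
L(x)=\log(1+e^{-x}),\qquad w(x)=-L'(x)=\frac1{1+e^{x}}
\]
are applied to vectors componentwise, and we regard $w(x)$ as a diagonal matrix. The \emph{TBA equation} for $\eps:\R\to\R^I$ is
\begin{equation}\label{eq:TBA}
\eps=\nu-\phi*L(\eps),\qquad \nu(\theta)=r\,m\cosh\theta,\quad r>0 .
\end{equation}
It has a unique solution such that $\eps-\nu$ lies in the space $C_b$ of bounded continuous functions, and this solution is even. The equation $\eps_*=-\hat\phi(0)L(\eps_*)$ has a unique solution in $\R^I$. We reprove both facts in Proposition~\ref{prop:plateau}. We abbreviate $L=L(\eps)$, $w=w(\eps)$, $L_*=L(\eps_*)$ and $w_*=w(\eps_*)$.

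\subsection{The exact $g$-function}\label{ss:g}
Let $K$ be a continuous matrix kernel on $\R^2$ with $K(-t,-t')=K(t,t')$, bounded by an integrable function of $t'$. Let $D_\pm=\det(1-K_\pm)$ be the Fredholm determinants of the kernels $K_\pm(t,t')=K(t,t')\pm K(t,-t')$ on $[0,\infty)$. They are both non zero if and only if $1-K$ is invertible on $C_b$. For a family of such kernels whose derivative $\partial K$ is bounded in the same way, Fredholm's theory gives
\begin{equation}\label{eq:trace}
\partial\log(D_-/D_+)=\int_\R\tr\bigl((1-K)^{-1}\partial K\bigr)(t,-t)\,dt .
\end{equation}
For $K(t,t')=\phi(t-t')w(t')$, both determinants are positive by Lemma~\ref{lemma:resolvent}, and we put
\[
\psi=\log(D_-/D_+).
\]
Expanding in powers of $K$, which is legitimate for large $r$, gives the series of multiple integrals in \cite[(5.30)]{DFRT}.

Now let $\Delta'=A_1$, so that $A'=0$ and $P=h+2$. Then $\phi_{ab}=\frac1{2\pi i}\partial_\theta\log S_{ab}$, where $S$ is the $S$-matrix of the purely elastic scattering theory of type $\Delta$, see \cite{Zam} \cite{RTV}. Given reflection factors $\crr_a(\theta)$, the \emph{exact $g$-function} of \cite{DFRT} is defined by
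\begin{equation}\label{eq:g}
\log g=\frac\psi2+\frac14\int_\R\Theta\cdot L\,d\theta,\qquad
\Theta_a(\theta)=\frac1{\pi i}\partial_\theta\log\crr_a(\theta)-2\phi_{aa}(2\theta)-\delta(\theta).
\end{equation}
We consider the reflection factors of \cite[sections 3--5]{DLRT}, which we recall in section~\ref{s:reflection}. They are the \emph{minimal} ones, and the \emph{modified} ones, which depend on a vertex $j$ and a complex parameter $\zeta$. We take $|\Re\zeta|<1$, the range in which no pole of $\Theta$ has crossed the real line.

\begin{conjecture}\label{conj}
Let $\Delta\ne A_1$ and $\Delta'=A_1$. For each of these sets of reflection factors, there is a constant $f$ such that, for small $r$, the function $\log g-fr$ is the sum of a convergent power series in $q=r^{2h/(h+2)}$.
\end{conjecture}

The excluded case $\Delta=A_1$ is the free fermion, where $\psi=0$. Let $\one=(1,\dots,1)$ and let $\dd$ be the vector of diagonal entries of $A$. It vanishes unless $\Delta$ is a tadpole. Put $\ell_*=(2-A)^{-1}L_*$.

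\begin{theorem}\label{thm:g}
Conjecture~\ref{conj} holds. For the minimal reflection factors, we have
\begin{gather*}
f=\frac{\cos(\eta/2)\,\dd\cdot m-(1-\cos\eta)\,\one\cdot m}{4\cos\eta},\\
\lim_{r\to0}\log g=-\frac14\log\det\bigl(1-\hat\phi(0)w_*\bigr)-\frac12\,\dd\cdot\ell_* .
\end{gather*}
For the modified ones, add $-m_j\cos(\zeta\eta)/(2\cos\eta)$ to $f$ and $\ell_{*,j}$ to the limit.
\end{theorem}

\begin{theorem}\label{thm:LY}
For the Lee--Yang model ($\Delta=T_1$, $m=1$) with its minimal reflection factor, there are numbers $d_n$ such that, for small $r$,
\[
\log g=\frac14\log\frac{\sqrt5-1}{2\sqrt5}+\frac{\sqrt3-1}4\,r+\sum_{n\ge1}d_n\,r^{12n/5}.
\]
\end{theorem}

Both results rest on the following one.

\begin{theorem}\label{thm:det}
Let $\Delta$, $\Delta'$ and $m$ be arbitrary. For small $r$, the function $\psi$ is the sum of a convergent power series in $q=r^{2h/(h+h')}$. Its constant term is $-\frac12\log\det(1-\hat\phi(0)w_*)$.
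\end{theorem}

\subsection{Plan of the proof}
From now on, we write $r=2e^{-R}$, so that
\[
\nu(\theta)=\nu_R(\theta)=m\,(e^{\theta-R}+e^{-\theta-R}),
\]
and we view $\psi$ as a function of $R$. A function of $R$ is a function of $q$ precisely when it has the period $iP\eta$.

\smallskip\noindent\emph{Step 1.} As $R\to\infty$, the solution $\eps$ is close to $\eps_*$ well inside $[-R,R]$, the linearized equation is uniformly solvable, and $\psi$ has the stated limit (section~\ref{s:real}).

\smallskip\noindent\emph{Step 2.} The function $\psi$ extends holomorphically to a half-strip of height greater than $P\eta$, where $\psi'(R)=O(\Re R)$ (section~\ref{s:complex}).

\smallskip\noindent\emph{Step 3.} The solution $\eps$ extends to a wide vertical strip, where it is periodic (section~\ref{s:Y}).

\smallskip\noindent\emph{Step 4.} The solution and the resolvent at $R+iP\eta$ are obtained from those at $R$ by continuation within this strip (section~\ref{s:twist}).

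\smallskip\noindent\emph{Step 5.} We have $\psi'(R+iP\eta)=\psi'(R)$. This yields Theorem~\ref{thm:det} (section~\ref{s:monodromy}).

\smallskip\noindent\emph{Step 6.} Up to a linear term, the integral in \eqref{eq:g} is expressed by finitely many values of a solution of the $T$-system. This yields Theorem~\ref{thm:g} (section~\ref{s:reflection}).

\smallskip\noindent\emph{Step 7.} For the Lee--Yang model, a residue computation shows that $\log g-fr$ is even in $q$ (section~\ref{s:LY}).

\section{Estimates on the real line}\label{s:real}

\subsection{The kernels}\label{ss:kernels}
On the eigenspace of $A$ for $2\cos s\eta$, we have
\[
\chi(\theta)=\frac{\sinh (h-s)\theta}{2\eta\,\sin s\eta\,\sinh h\theta}.
\]
Thus $\chi$ is even and meromorphic, its poles are simple and lie in $i\eta\Z\setminus\{0\}$, and its residue at $i\eta$ is $1/2\pi i$. It is $O(e^{-|\Re\theta|})$ for $|\Re\theta|\ge1$. It satisfies $\nabla\chi=0$, where
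\[
\nabla u(\theta)=u(\theta+i\eta)+u(\theta-i\eta)-Au(\theta).
\]
We also have $\nabla\nu=0$. Every solution of $\nabla u=0$ on a vertical strip has the period $2\pi i$, because the characteristic roots $e^{\pm is\eta}$ are distinct $2h$-th roots of unity. Finally,
\begin{equation}\label{eq:positive}
1-\hat\phi(k)=(2\cosh\eta k-A)^{-1}(2\cosh\eta k-A')\ge c
\end{equation}
for some $c\in(0,1)$ and all real $k$. Constants $C$ and implied constants will not depend on $R$. The next lemma is an estimate of Combes--Thomas type \cite{CT}.

\begin{lemma}\label{lemma:coercive}
There is $\delta\in(0,1/2)$ with the following property. Let $s\in[0,1]$ and let $p,v,e:\R\to\R^I$ satisfy $v\in L^2$, $p\cdot v\ge0$ pointwise, and $p+v-s\phi*v=e$. Then $\|e^\beta v\|_2\le (2/c)\|e^\beta e\|_2$ for every $\delta$-Lipschitz function $\beta$.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $\beta$ is bounded above. Conjugating the convolution with $\phi$ by $e^\beta$ changes it by an operator of norm at most $\int|\phi(t)|(e^{\delta|t|}-1)\,dt$. This is at most $c/2$ if $\delta$ is small. Multiply the inequality $v\cdot(v-s\phi*v)\le v\cdot e$ by $e^{2\beta}$ and integrate. Since $1-s\hat\phi\ge c$ by \eqref{eq:positive}, we get $\frac c2\|e^\beta v\|_2^2\le\|e^\beta v\|_2\|e^\beta e\|_2$.
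\end{proof}

We combine the lemma with the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
|\phi*v(t)|\le Ce^{-\beta(t)}\|e^\beta v\|_2 .
\end{equation}

\begin{proposition}\label{prop:plateau}
The solutions $\eps$ and $\eps_*$ exist and are unique. For $R\ge1$, the function $u_R=\eps-\nu_R$ is bounded uniformly in $R$, and
\[
|\eps(t)-\eps_*|\le Ce^{-\delta(R-|t|)}\quad\text{for }|t|\le R .
\]
\end{proposition}

\begin{proof}
Suppose that $\eps=\nu-s\phi*L(\eps)$, and let $\eps_0$ be any function such that $\eps_0-\nu$ is bounded. Put $v=L(\eps)-L(\eps_0)$ and $p=\eps_0-\eps-v$. As $L(x)$ decreases and $x+L(x)$ increases, we have $p\cdot v\ge0$. So Lemma~\ref{lemma:coercive} applies, with
\[
e=\eps_0-\nu+s\phi*L(\eps_0).
\]
If $\eps_0$ is another solution, then $e=0$ and we get uniqueness. The choice $\eps_0=\nu$ bounds $\|\eps-\nu\|_\infty$ independently of $s$, for fixed $R$. The map $u\mapsto-\phi*L(\nu+u)$ is continuous and compact on $C_b$, so Schaefer's fixed point theorem gives existence. The same argument in $\R^I$, with $\hat\phi(0)$ in place of $\phi$, applies to $\eps_*$.

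Now take $s=1$, and let $\eps_0$ equal $\eps_*$ on $[-R,R]$ and $\nu$ elsewhere. Then $e=-\nu+\phi*(L(\eps_0)-L_*)$ on $[-R,R]$ and $e=\phi*L(\eps_0)$ elsewhere. In both regions, $e(t)=O(e^{-|R-|t||})$. We have $\eps_0-\eps=e+\phi*v$. The lemma and \eqref{eq:CS}, with $\beta(t)=\delta|R-|t||$, give $|\eps-\eps_0|\le Ce^{-\beta}$. Both estimates follow.
\end{proof}

In particular, $L$ and $w$ are $O(\varpi)$, where $\varpi(t)=\exp(-(\min_im_i)\,e^{|t|-R})$. Notice that $\int\varpi=O(R)$.

\begin{lemma}\label{lemma:resolvent}
For $s\in[0,1]$, the operator $1-s\phi w$ is invertible on $C_b$, and its inverse has norm at most $C$. The kernel $G_s$ of $(1-s\phi w)^{-1}\phi$ satisfies $|G_s(t,t')|\le Ce^{-\delta|t-t'|}$. The determinants $D_\pm$ are positive.
\end{lemma}

\begin{proof}
Let $u$ be real and bounded, and put $e=u-s\phi*(wu)$. Lemma~\ref{lemma:coercive} applies to $v=wu$ and $p=(1-w)u$. With $\beta(t)=-\delta|t-t_0|$, inequality \eqref{eq:CS} gives $|u(t_0)|\le C\|e\|_\infty$. Since $\phi w$ is compact, the first claim follows. For the second one, take for $e$ a column of $\phi(\cdot-t')$ and use $\beta(t)=\delta|t-t'|$. Finally, the determinants of $s\phi w$ are real, do not vanish for $s\in[0,1]$, and equal $1$ at $s=0$.
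\end{proof}

By the implicit function theorem, $u_R\in C_b$ depends smoothly on $R$.

\begin{proposition}\label{prop:limit}
As $R\to\infty$, the function $\psi$ tends to $-\frac12\log\det(1-\hat\phi(0)w_*)$.
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, we have $\psi=\int_0^1\!\int_\R\tr G_s(t,-t)w(t)\,dt\,ds$. The function $G_s(\cdot,t')$ solves $u=\phi(\cdot-t')+s\phi*(wu)$. It is therefore equicontinuous as $R$ varies. Since $w\to w_*$ pointwise, each of its limit points is an exponentially decreasing solution of the same equation with $w_*$ in place of $w$. Such a solution is unique by Lemma~\ref{lemma:coercive}. Hence $G_s(t,t')$ converges to a function $G_s^*(t-t')$.

Put $M=\hat\phi(0)w_*$. The matrix $1-sM=(w_*^{-1}-s\hat\phi(0))w_*$ has positive determinant. Integrating the equation for $G_s^*$ gives $\int G_s^*w_*=(1-sM)^{-1}M$. By dominated convergence, $\psi$ tends to $\frac12\int_0^1\tr(1-sM)^{-1}M\,ds=-\frac12\log\det(1-M)$.
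\end{proof}

\section{Complex values of the radius}\label{s:complex}

\subsection{The deformed equation}
Let $\rho$ be large and let $R$ be real with $|R-\rho|<1$. Fix a smooth odd real function $\xi$ which vanishes on $[0,\frac18]$ and equals $1$ on $[\frac14,\infty)$. For complex $\tau$ with $|\tau|<4P\eta$, put
\[
z(t)=t+\tau\,\xi(t/\rho),\qquad k_\tau(t,t')=\phi\bigl(z(t)-z(t')\bigr)z'(t').
\]
We consider the following equation for a complex valued function $u\in C_b$:
\begin{equation}\label{eq:deformed}
u(t)+\int_\R k_\tau(t,t')\,L\bigl(E(t')\bigr)\,dt'=0,\qquad E(t)=\nu_{R+\tau}(z(t))+u(t).
\end{equation}
This is the TBA equation for the parameter $R+\tau$ on the curve $z(\R)$. Its linearization is $1-K_\tau$, where $K_\tau(t,t')=k_\tau(t,t')w(E(t'))$.

\begin{proposition}\label{prop:deformed}
There is $b_0>0$ such that, for all large $\rho$, equation \eqref{eq:deformed} has exactly one solution with $\|u-u_R\|_\infty\le b_0$. This solution is even and depends holomorphically on $\tau$. The operator $1-K_\tau$ has a uniformly bounded inverse on $C_b$.
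\end{proposition}

\begin{proof}
We have $z'=1+O(1/\rho)$ and $z(t)-z(t')=(t-t')(1+O(1/\rho))$. Hence
\[
k_\tau(t,t')=\phi(t-t')+O(\rho^{-1}e^{-|t-t'|/2}).
\]
For $t\ge\rho/4$, we have $\nu_{R+\tau}(z(t))=m(e^{t-R}+e^{-t-R-2\tau})$. It follows that $\nu_{R+\tau}(z(t))=\nu_R(t)+O(e^{-\rho/2})$ uniformly on $\R$. On $|\Im x|\le\pi/2$, the functions $L'$ and $L''$ are bounded, and $L$ is bounded where $\Re x$ is bounded below.

So the left hand side of \eqref{eq:deformed} is holomorphic in $(\tau,u)$ for $\|u-u_R\|_\infty<1$, and its second derivative in $u$ is uniformly bounded. At $u=u_R$, its value is $O(1/\rho)$ and its derivative is $1-\phi w+O(1/\rho)$. By Lemma~\ref{lemma:resolvent}, the contraction principle applies on a ball of fixed small radius $b_0$, and the derivative is uniformly invertible on this ball. The solution is even because it is unique.
\end{proof}

Put $U_R=\chi*L$. This function is holomorphic for $|\Im\theta|<\eta$.

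\begin{corollary}\label{cor:strip}
Fix $\theta$ with $|\Im\theta|<\eta$. For large $R_0$, the functions $\psi(R)$ and $U_R(\theta)$ extend holomorphically to the half-strip $\Re R>R_0$, $|\Im R|<2P\eta$. There, $U_R(\theta)$ is bounded and $\psi'(R)=O(\Re R)$. The value of $e^{\psi}$ at $R+\tau$ is the ratio $D_-/D_+$ for the kernel $K_\tau$, and
\begin{equation}\label{eq:U}
U_{R+\tau}(\theta)=\int_\R\chi(\theta-z(t))\,L(E(t))\,z'(t)\,dt .
\end{equation}
\end{corollary}

\begin{proof}
We have $K_\tau(t,t')=O(\varpi(t'))$, so its determinants are holomorphic in $\tau$. They do not vanish. The integral in \eqref{eq:U} is holomorphic in $\tau$ and bounded, since $z(t)=t$ for $|t|\le\rho/8$.

If $\tau$ is real, then $z$ is a diffeomorphism of $\R$ and $u$ is real. By the uniqueness in Proposition~\ref{prop:plateau}, we then have $u=u_{R+\tau}\circ z$. So for real $\tau$, the two formulas are true by a change of variables. They thus define holomorphic extensions to discs centered at all large real $R$, and these agree on overlaps.

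For $|\tau|\le2P\eta$, Cauchy's estimate gives $\partial_\tau K_\tau(t,t')=O(\varpi(t'))$. The kernel of $(1-K_\tau)^{-1}\partial_\tau K_\tau$ obeys the same bound, and \eqref{eq:trace} gives $\psi'=O(\rho)$.
\end{proof}

\section{The $Y$-system}\label{s:Y}

\subsection{Periodicity and its derivatives}
Consider the recurrence
\begin{equation}\label{eq:Y}
x_{k+1}+x_{k-1}=Ax_k+BL(x_k).
\end{equation}
Its right hand side equals $A\log(1+e^{x_k})-A'\log(1+e^{-x_k})$. So it is the $Y$-system of the pair $(\Delta,\Delta')$ for the variables $Y=e^{x}$. If $\Delta'=A_1$, we also consider the $T$-system for the variables $T=e^{\ell}$,
\begin{equation}\label{eq:T}
\ell_{k+1}+\ell_{k-1}=A\ell_k+L(A\ell_k)=\log(1+e^{A\ell_k}).
\end{equation}
A diagram of type $ADE$ carries the involution induced by $-w_0$, where $w_0$ is the longest element of the Weyl group. A tadpole is given the trivial involution. Let $\omega$ be the permutation matrix of the resulting involution of $I$. It commutes with $A$ and $A'$.

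\begin{theorem}[\cite{Keller}, {\cite[section 4]{IIKNS}}]\label{thm:periodicity}
Every real solution of \eqref{eq:Y} satisfies $x_{k+P}=\omega x_k$. Every real solution of \eqref{eq:T} satisfies $\ell_{k+P}=\omega\ell_k$.
\end{theorem}

The period $2P$ is due to Fomin--Zelevinsky \cite{FZ} for $\Delta'=A_1$ and to Keller \cite{Keller} in general. The form with $\omega$, for both systems, is proved in \cite{IIKNS}. The case of $T_n$ follows by viewing its solutions as symmetric solutions for $A_{2n}$. By analytic continuation, the theorem also holds for complex solutions close to the constant solutions $\eps_*$ and $\ell_*$.

\begin{lemma}\label{lemma:variations}
Let $x$ be a complex solution of \eqref{eq:Y} close to $\eps_*$. Put $w_k=w(x_k)$ and consider the recurrence
\begin{equation}\label{eq:linear}
u_{k+1}+u_{k-1}=(A-Bw_k)u_k .
\end{equation}
\begin{itemize}
\item[a)] Every solution satisfies $u_{k+P}=\omega u_k$.
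\item[b)] If $u$, $u'$, $u''$ are solutions and $u'$ takes its values in the image of $B$, then
\[
\sum_{k=0}^{2P-1}\sum_{i\in I}L''(x_{k,i})\,u_{k,i}\,u'_{k,i}\,u''_{k,i}=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $x(a,b)$ be the solution of \eqref{eq:Y} with initial values $x_k+au_k+bu''_k$ for $k=0,1$. At the origin, $\partial_ax=u$, which proves a). The sequence $y=\partial_a\partial_bx$, taken at the origin, has the period $2P$ and satisfies
\[
y_{k+1}+y_{k-1}-(A-Bw_k)y_k=B\bigl(L''(x_k)u_ku''_k\bigr),
\]
where the product of vectors is componentwise.

Choose a solution $p$ of the transposed recurrence $p_{k+1}+p_{k-1}=(A-w_kB)p_k$ with $Bp_k=u'_k$ for $k=0,1$. Since $B(A-w_kB)=(A-Bw_k)B$, we have $Bp=u'$. For each solution $v$ of \eqref{eq:linear}, the Wronskian $p_k\cdot v_{k+1}-p_{k+1}\cdot v_k$ does not depend on $k$. All such $v$ have the period $2P$, so $p$ has it too. Now take the scalar product of the equation for $y$ with $p_k$ and sum over a period. The left hand side vanishes after summation by parts, and the right hand side is the sum in b).
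\end{proof}

\subsection{Contours}
A \emph{contour} is a curve $\Gamma=\{t+iy(t)\}$, where $y:\R\to\R$ is continuous, piecewise smooth and locally constant outside a compact set. We write $\chi*_\Gamma v(\theta)=\int_\Gamma\chi(\theta-z)v(z)\,dz$. For an open interval $J$, let $S_J$ be the vertical strip over $J$, and let $S_J(d)$ be the set of its points at vertical distance less than $d$ from $\Gamma$. If $v$ is bounded and continuous, then $\chi*_\Gamma v$ is holomorphic on $S_\R(\eta)$.

\begin{lemma}\label{lemma:continuation}
If $v$ extends holomorphically to $S_J(d)$, where $0<d\le\infty$, then $\chi*_\Gamma v$ extends holomorphically to $S_J(d+\eta)$, and $\nabla(\chi*_\Gamma v)=v$ on $S_J(d)$.
\end{lemma}

\begin{proof}
Given $\theta\in S_J(d+\eta)$, deform $\Gamma$ inside $S_J(d)$, over a compact part of $J$, to a contour at vertical distance less than $\eta$ from $\theta$. The linear homotopy between two such contours avoids the poles of $\chi(\theta-z)$. So the integral over the deformed contour is well defined, and it gives the extension.

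For $\theta\in S_J(d)$, let $\Gamma^+$ and $\Gamma^-$ pass just above and just below $\theta$. The values at $\theta$ and $\theta-i\eta$ are computed on $\Gamma^-$. The value at $\theta+i\eta$ is computed on $\Gamma^+$, and by the residue theorem it equals $v(\theta)$ plus the integral over $\Gamma^-$. The three integrals over $\Gamma^-$ cancel because $\nabla\chi=0$.
\end{proof}

We keep the assumption $|R-\rho|<1$. We call the strip $\cn=\{|\Re\theta|<\rho/2\}$ the \emph{neck}. If $\Delta'=A_1$ and $h>2$, we put
\[
\ell_R=\frac{\nu_R}{2\cos\eta}+U_R,\qquad\text{so that}\quad\eps=A\ell_R .
\]
All statements about $\ell_R$ refer to this case. Here $\omega m=m$, so $\omega\ell_R=\ell_R$ by uniqueness.

\begin{proposition}\label{prop:neck}
For large $\rho$, the function $\eps$ extends holomorphically to $\cn$. The extension depends smoothly on $R$, equals $\eps_*+o(1)$ uniformly as $\rho\to\infty$, and satisfies
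\[
\nabla\eps=BL(\eps),\qquad\eps(\theta+iP\eta)=\omega\,\eps(\theta).
\]
The function $\ell_R$ also extends to $\cn$, and it has the period $iP\eta$.
\end{proposition}

\begin{proof}
We have $\eps-\eps_*=\nu+B\chi*(L-L_*)$. By Proposition~\ref{prop:plateau}, this is $o(1)$ on the real interval $|t|\le3\rho/4$. Suppose that we have extended $\eps$, with this estimate, to $|\Re\theta|<a\rho$, $|\Im\theta|<d$. We start with $a=3/4$ and the real interval, that is, $d=0$.

Let $a'<a$, $|\Re\theta|<a'\rho$ and $|\Im\theta|<d+\eta/2$. In the proof of Lemma~\ref{lemma:continuation}, choose a contour which leaves $\R$ only within distance $1$ of $\Re\theta$, and which is horizontal within distance $1/2$, at a height differing from $\Im\theta$ by at most $\eta/2$. On this contour, $\chi(\theta-z)=O(e^{-|\Re(\theta-z)|})$. The function $L-L_*$ is bounded, and it is $o(1)$ for $|\Re z|<a\rho$. Hence $\chi*(L-L_*)$ and $\eps-\eps_*$ are $o(1)$ on the new rectangle. These integrals depend smoothly on $R$.

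After a number of steps independent of $\rho$, we reach the rectangle $|\Re\theta|<\rho/2$, $|\Im\theta|<(P+2)\eta$. By Lemma~\ref{lemma:continuation}, we have $\nabla\eps=BL(\eps)$ and $\nabla\ell_R=L(A\ell_R)$. So $\eps(\theta+ik\eta)$ and $\ell_R(\theta+ik\eta)$ solve \eqref{eq:Y} and \eqref{eq:T}, and they are close to $\eps_*$ and $\ell_*$. Theorem~\ref{thm:periodicity} gives the periodicity relations, which extend both functions to all of $\cn$.
\end{proof}

\section{Twisting the contour}\label{s:twist}

\subsection{Transplanting a function}
Let $\sigma=P\eta$. If $\omega=1$, we also allow $\sigma=P\eta/2$. In both cases, $2i\sigma$ is a period of $\eps$ in the neck. By Lemma~\ref{lemma:variations}~a), it is also a period of each solution of $\nabla u=-Bwu$ on a vertical substrip of the neck.

Let $v$ be a bounded continuous function on a contour $\Gamma$ which extends to a holomorphic function of period $2i\sigma$ on a strip $S_J$. We allow $v$ to contain in addition a point mass whose real part is not in the closure of $J$. Let $\Gamma^\sharp$ be a contour which agrees with $\Gamma$ to the right of an interval $[c_1,c_2]\subset J$ and with $\Gamma-2i\sigma$ to its left. Define $v^\sharp$ on $\Gamma^\sharp$ by $v^\sharp(z)=v(z)$ over $J$ and to its right, and by $v^\sharp(z)=v(z+2i\sigma)$ over $J$ and to its left.

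\begin{lemma}\label{lemma:twist}
Put $u=\chi*_\Gamma v$. Suppose that $u(\theta+2i\sigma)-u(\theta)=ae^\theta+be^{-\theta}$ on $S_J$, for constant vectors $a$ and $b$. Then, on $\Gamma^\sharp$,
\[
\chi*_{\Gamma^\sharp}v^\sharp(\theta)=
\begin{cases}u(\theta)+be^{-\theta}&\text{over $J$ and to its right,}\\
u(\theta+2i\sigma)-ae^{\theta}&\text{over $J$ and to its left.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\tilde u$ be the left hand side. Put $H_+=\tilde u-u$ and $H_-=\tilde u-u(\cdot+2i\sigma)$. Both functions are holomorphic on $S_J$ by Lemma~\ref{lemma:continuation}. In $H_+$, the integrals over $\Re z>c_2$ cancel. What remains is holomorphic on the half-plane $\Re\theta>c_2$, is annihilated by $\nabla$, and tends to $0$ as $\Re\theta\to+\infty$. So $H_+$ is holomorphic for $\Re\theta>\inf J$, and it has the period $2\pi i$ by section~\ref{ss:kernels}. In the same way, $H_-$ is holomorphic for $\Re\theta<\sup J$, has the period $2\pi i$, and tends to $0$ as $\Re\theta\to-\infty$.

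On $S_J$, we have $H_+-be^{-\theta}=H_-+ae^{\theta}$. The two sides therefore define an entire function of period $2\pi i$ which tends to $0$ at both ends. It vanishes by Liouville's theorem.
\end{proof}

Take $\tau=i\sigma$ in section~\ref{s:complex}, and let $\Gamma_\sigma$ be the contour $z(\R)-i\sigma$. It passes horizontally through $-i\sigma$. Its right end lies on $\R$ and its left end on $\R-2i\sigma$. Let $\eps^\sharp$ be the transplant of $\eps$ from $\R$ to $\Gamma_\sigma$, where $S_J=\cn$.

\begin{proposition}\label{prop:transplant}
For $\tau=i\sigma$ and large $\rho$, the solution in Proposition~\ref{prop:deformed} is given by $E(t)=\eps^\sharp(z(t)-i\sigma)$. Moreover, $\ell_{R+i\sigma}(\theta)=\ell_R(\theta-i\sigma)$ for each fixed $\theta$ with $|\Im\theta|<\eta$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma:twist} to $v=BL$ and $u=\eps-\nu_R$. Here $a=me^{-R}(1-e^{2i\sigma})$ and $b=me^{-R}(1-e^{-2i\sigma})$. Both cases of the lemma give
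\[
B\chi*_{\Gamma_\sigma}L(\eps^\sharp)(\theta)=\eps^\sharp(\theta)-m(e^{\theta-R}+e^{-\theta-R-2i\sigma})=\eps^\sharp(\theta)-\nu_{R+i\sigma}(\theta+i\sigma).
\]
So the function $\eps^\sharp(z(t)-i\sigma)$ solves \eqref{eq:deformed}. It equals $\eps(t)$ for $|t|\ge\rho/4$, and both functions are $\eps_*+o(1)$ for $|t|\le\rho/4$. The corresponding $u$ is therefore within $b_0$ of $u_R$, which proves the first claim. For the second one, do the same computation with $v=L$ and $u=\ell_R-\nu_R/(2\cos\eta)$, and use \eqref{eq:U}.
\end{proof}

\subsection{The resolvent}
A contour is \emph{straight} if it agrees with $\R$ outside a compact subset of $\cn$, and \emph{twisted} if it agrees with $\Gamma_\sigma$ outside such a subset. The weight $w$ is defined on all straight contours. On twisted ones we use $w^\sharp=w(\eps^\sharp)$, which equals $w$ in the neck. When $1-\phi w$ is invertible on $\Gamma$, let $G_\Gamma$ be the kernel of $(1-\phi w)^{-1}\phi$ with respect to $dz$. Since $\phi$ is even and symmetric, we have
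\begin{equation}\label{eq:G}
G_\Gamma(\theta,\theta')^{T}=G_\Gamma(\theta',\theta),\qquad G_\Gamma=\phi+\phi w\phi+\phi w\,G_\Gamma\,w\phi .
\end{equation}

\begin{lemma}\label{lemma:G}
The operator $1-\phi w$ is invertible on all straight and all twisted contours. There is a function $G(\theta,\theta')$, defined for $\theta,\theta'\in\cn\cup\R$ with $\Re\theta\ne\Re\theta'$, with the following properties.
\begin{itemize}
\item[a)] For each straight contour, $G_\Gamma$ is the restriction of $G$.
\item[b)] In the neck, $G$ is holomorphic and satisfies $\nabla_\theta G=-Bw(\theta)G$. Its columns lie in the image of $B$, and
\[
G(\theta+iP\eta,\theta')=\omega\,G(\theta,\theta'),\qquad G(\theta,\theta'+iP\eta)=G(\theta,\theta')\,\omega .
\]
\item[c)] For each twisted contour, $G_\Gamma$ is the restriction of $G$, provided that arguments to the left of the neck are shifted by $2i\sigma$.
\end{itemize}
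\end{lemma}

\begin{proof}
Let $u$ be a bounded solution of $u=\phi*_\Gamma(wu)$. Repeated use of Lemma~\ref{lemma:continuation} extends it to $\cn$. By Cauchy's theorem, it then solves the same equation on every contour of the same kind. So $u=0$, by Lemma~\ref{lemma:resolvent} for $\R$ and by Propositions~\ref{prop:deformed} and \ref{prop:transplant} for $\Gamma_\sigma$. Invertibility follows by compactness.

The function $u=G_\Gamma(\cdot,\theta')$ solves $u=\phi(\cdot-\theta')+\phi*_\Gamma(wu)$, so its columns lie in the image of $B$. It is holomorphic near $\Gamma$. As before, it extends to all points of $\cn$ with $\Re\theta\ne\Re\theta'$, and there $\nabla u=-Bwu$. It solves the same equation on every contour of the same kind through $\theta'$. Hence $G_\Gamma(\theta,\theta')$ depends only on the two points and on the kind of $\Gamma$. The straight contours define $G$, which is jointly holomorphic by \eqref{eq:G}. The periodicity relations follow from Lemma~\ref{lemma:variations}~a) and the symmetry in \eqref{eq:G}. This proves a) and b).

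For c), let $\Gamma$ be a straight contour through $\theta$ and $\theta'$. Choose a strip $S_J$ with closure in $\cn$, strictly to the left of those of the two points which lie in $\cn$. We have $u=\chi*_\Gamma v$, where $v=-B(wu+\delta_{\theta'})$, and $u$ has the period $2i\sigma$ on $S_J$. Lemma~\ref{lemma:twist} with $a=b=0$ gives $u^\sharp=\chi*_{\Gamma^\sharp}v^\sharp$. This is the equation which defines the resolvent kernel on the twisted contour $\Gamma^\sharp$.
\end{proof}

\section{Periodicity of the ratio of determinants}\label{s:monodromy}

\subsection{The antidiagonal}
We denote $\partial_R$ by a dot. For $\theta\in\cn\cup\R$ with $\Re\theta\neq0$, put
\[
F(\theta)=\tr G(\theta,-\theta)\,\dot w(\theta).
\]
This function is even by \eqref{eq:G}. Let $\gamma$ be the polygonal path through $-i\sigma$, $1-i\sigma$, $1$ and $0$, in this order.

\begin{proposition}\label{prop:jump}
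We have $\psi'(R+i\sigma)-\psi'(R)=2\int_\gamma F\,d\theta$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:trace} gives $\psi'(R)=2\int_0^\infty F\,d\theta$. Now fix $\rho$ and $\tau=i\sigma$, and let $R$ vary. The contour $\Gamma_\sigma$ does not move. By Corollary~\ref{cor:strip} and Proposition~\ref{prop:transplant}, the value $\psi(R+i\sigma)$ is computed from the kernel $\phi w^\sharp$ on $\Gamma_\sigma$, and the reflection $t\mapsto-t$ becomes $\theta\mapsto-\theta-2i\sigma$. So \eqref{eq:trace} gives
\[
\psi'(R+i\sigma)=2\int\tr G_{\Gamma_\sigma}(\theta,-\theta-2i\sigma)\,\dot w(\theta)\,d\theta,
\]
where the integral runs along $\Gamma_\sigma$ from $-i\sigma$ to $+\infty$. By Lemma~\ref{lemma:G}~b) and c), the integrand is $F(\theta)$. The claim follows from Cauchy's theorem in the strip $0<\Re\theta<\rho/2$.
\end{proof}

\begin{proposition}\label{prop:period}
In the neck, $F$ has the period $iP\eta$. Its integral over a segment of length $P\eta$ of the line $\Re\theta=1$ vanishes.
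\end{proposition}

\begin{proof}
The shift by $iP\eta$ conjugates both $G(\theta,-\theta)$ and $\dot w(\theta)$ by $\omega$. This proves the first claim.

Fix $\theta$ with $\Re\theta=1$. Put $x_k=\eps(\theta+ik\eta)$, and let $V$ be the finite-dimensional space of solutions of \eqref{eq:linear} with values in the image of $B$. Consider the matrices
\[
M_{kl}=G(\theta+ik\eta,\,-\theta-il\eta).
\]
For fixed $l$, their columns belong to $V$ as functions of $k$. For fixed $k$, their rows belong to $V$ as functions of $l$, by the symmetry in \eqref{eq:G} and because $\eps$ is even. Hence $M$ lies in $V\otimes V$. In other words, $M_{kl}$ is a finite sum of terms $u_k(u'_l)^T$ with $u,u'\in V$.

The sequence $u''_k=\dot\eps(\theta+ik\eta)$ solves \eqref{eq:linear} as well, and $\dot w(\theta+ik\eta)$ is the diagonal matrix with entries $-L''(x_{k,i})u''_{k,i}$. So Lemma~\ref{lemma:variations}~b) gives
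\[
\sum_{k=0}^{2P-1}F(\theta+ik\eta)=0 .
\]
Integrating $\theta$ from $1$ to $1+i\eta$ shows that the integral of $F$ over two periods vanishes.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}
We prove Theorem~\ref{thm:det}. Take $\sigma=P\eta$. By Proposition~\ref{prop:period}, the two horizontal parts of $\int_\gamma F$ cancel and the vertical part vanishes. Hence $\psi'(R+iP\eta)=\psi'(R)$ for all large real $R$.

By Corollary~\ref{cor:strip}, $\psi'$ is therefore a holomorphic function of $q$ on a punctured disc, and it is $O(\log(1/|q|))$. The singularity at $q=0$ is removable. The constant term of $\psi'$ vanishes, because $\psi$ has a finite limit as $R\to\infty$. Since $\partial_R=-(2h/P)\,q\,\partial_q$, termwise integration shows that $\psi$ is a convergent power series in $q$. Proposition~\ref{prop:limit} gives its constant term. \qed

\begin{corollary}\label{cor:T}
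Let $\Delta'=A_1$ and $h>2$. For fixed $\theta$ with $|\Im\theta|<\eta$ and small $r$, the function $\ell_R(\theta)$ is a convergent power series in $q$ with constant term $\ell_*$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:strip}, it is holomorphic and bounded on a half-strip. By Propositions~\ref{prop:transplant} and \ref{prop:neck}, it has the period $iP\eta$ in $R$. It tends to $\ell_*$ by Proposition~\ref{prop:plateau}.
\end{proof}

\section{The reflection factors}\label{s:reflection}

\subsection{Reminder}
Let $\Delta'=A_1$ and $h>2$. We follow \cite[sections 2--5]{DLRT}. Define the blocks
\[
(x)=\frac{\sinh\frac12(\theta+i\eta x)}{\sinh\frac12(\theta-i\eta x)},\quad
\langle x\rangle=(\tfrac{x-1}2)(h-\tfrac{x+1}2)^{-1},\quad
\langle\widetilde x\rangle=(\tfrac{x+1}2)(h-\tfrac{x-1}2)^{-1}.
\]
The minimal reflection factors satisfy $\crr_a(\theta)\crr_a(\theta-i\pi)=S_{aa}(2\theta)$. In type $A_n$, we have $\crr_a=\crr_{h-a}=\langle1\rangle\langle3\rangle\cdots\langle2a-1\rangle$ for $2a\le h$. In type $T_n$, we have
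\[
\crr_a=\frac{(\frac h2)(a+h)}{(a+\frac{3h}2)}\prod_{l=1}^{a-1}\frac{(l)(l+h)}{(l+\frac{3h}2)^2}.
\]
In types $D$ and $E$, the factor $\crr_a$ is a product of blocks $\langle x\rangle$ and $\langle\widetilde x\rangle$ with odd $x$ between $1$ and $h-1$. The block $\langle1\rangle$ occurs once and $\langle\widetilde1\rangle$ does not occur. Let $N_a(x)$ be the multiplicity of $\langle x\rangle$ minus that of $\langle\widetilde x\rangle$. Put $N(-1)=\one$ and $N(h+1)=-N(h-1)$. The only further property we need is
\begin{equation}\label{eq:N}
N(x+2)+N(x-2)=AN(x),\qquad x=1,3,\dots,h-1 .
\end{equation}
For $E_6$, $E_7$ and $E_8$, this is read off from the tables in \cite[section 3]{DLRT}. For $D_n$, the formulas given there say that
\[
N_a(x)=[x<2a]+(-1)^{a+(x-h-1)/2}\,[x>h-2a]\qquad(a\le n-2)
\]
and $N_{n-1}(x)=N_n(x)=[x\equiv1\bmod4]$, where $[\,\cdot\,]$ is the indicator of a condition. Substitution gives \eqref{eq:N}.

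The $S$-matrix has the form $S_{ab}=\prod_{x\in X_{ab}}(x-1)(x+1)$. Here $X_{ab}$ is a multiset of integers between $1$ and $h-1$ which contains $1$ with multiplicity $\delta_{ab}$. The modified reflection factors are
\[
\crr_a\prod_{x\in X_{aj}}(x-\zeta)^{-1}(x+\zeta)^{-1}.
\]

\begin{lemma}\label{lemma:Theta}
Put $\kappa=\eta k$. For the minimal reflection factors, we have
\[
\hat\Theta=-\one+\hat\chi\,\bigl((2-A)\one-2\cosh(\kappa/2)\,\dd\bigr).
\]
For the modified ones, $4\cosh(\zeta\kappa)\,\hat\chi_{aj}$ must be added to $\hat\Theta_a$.
\end{lemma}

\begin{proof}
For $0<\Re x<2h$, the Fourier transform of $\frac1{2\pi i}\partial_\theta\log(x)$ is
\[
s(x)=-\sinh((h-x)\kappa)/\sinh h\kappa .
\]
The relation between $\crr_a$ and $S_{aa}$ shows that
\[
\Theta_a+\delta=\frac1{2\pi i}\,\partial_\theta\log\frac{\crr_a(\theta)}{\crr_a(\theta-i\pi)} .
\]
The shift by $i\pi$ exchanges the blocks $(x)$ and $(x+h)$, up to sign. Put
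\[
c(x)=\cosh((h/2-x)\kappa)/\cosh(h\kappa/2).
\]
For $0<x<h$, a block $(x)$ in $\crr_a$ then contributes $s(x)-s(x+h)=-c(x)$ to $\hat\Theta_a$, and a block $(x+h)$ contributes $c(x)$. Thus $\langle x\rangle$ contributes $e_x=c(\frac{x+1}2)-c(\frac{x-1}2)$, and $\langle\widetilde x\rangle$ contributes $-e_x$. For $x=1$, the trivial block $(0)$ contributes nothing, and the term $-c(0)=-1$ is supplied by $-\delta$.

In type $A_n$, the sum telescopes to $\hat\Theta_a=c(a)-1$. We have $c(a+1)+c(a-1)=2\cosh\kappa\,c(a)$ and $c(0)=c(h)=1$. So the vector $(c(a))_a$ equals $\hat\chi(2-A)\one$, as required.

In types $D$ and $E$, we have $\hat\Theta=\sum_xe_xN(x)$. Now $2\cosh\kappa\,e_x=e_{x-2}+e_{x+2}$ and $e_{h+1}=-e_{h-1}$. Summation by parts and \eqref{eq:N} give
\[
(2\cosh\kappa-A)\hat\Theta=(e_{-1}-e_1)\one=(2-2\cosh\kappa)\one,
\]
which is equivalent to the claim.

In type $T_n$, we get $\hat\Theta_a=-1+c(a)-y_a$, where
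\[
y_a=c(\tfrac h2)+c(a+\tfrac h2)+2\sum_{l=1}^{a-1}c(l+\tfrac h2)=\frac{\sinh a\kappa\,\coth(\kappa/2)}{\cosh(h\kappa/2)} .
\]
Since $c(n+1)=c(n)$, we have $(c(a))_a=\hat\chi(2-A)\one$ again. Moreover, $(2\cosh\kappa-A)y=(y_{n+1}-y_n)\dd=2\cosh(\kappa/2)\,\dd$.

Finally, the product formula for $S$ gives $\hat\phi_{aj}=\delta_{aj}+2\cosh\kappa\sum_{x\in X_{aj}}s(x)$. We also have $\hat\phi=1-2\cosh\kappa\,\hat\chi$, so the sum equals $-\hat\chi_{aj}$. The modification therefore adds $-2\sum_x(s(x-\zeta)+s(x+\zeta))=4\cosh(\zeta\kappa)\,\hat\chi_{aj}$ to $\hat\Theta_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:g}}
The function $U_R=\chi*L$ is even. By Lemma~\ref{lemma:Theta}, formula \eqref{eq:g} for the minimal reflection factors becomes
\begin{equation}\label{eq:gT}
\log g=\frac\psi2+\frac14\,\one\cdot\bigl((2-A)U_R(0)-L(\eps(0))\bigr)-\frac12\,\dd\cdot U_R(i\eta/2).
\end{equation}
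For the modified ones, the $j$-th component of $U_R(i\zeta\eta)$ is added. This is the known relation between ratios of $g$-functions and $T$-functions, cf.\ \cite{DRTW} \cite{HISS}.

Now substitute
\[
U_R(\theta)=\ell_R(\theta)-\frac{r\,m\cosh\theta}{2\cos\eta},\qquad\eps(0)=A\ell_R(0).
\]
The terms which are explicitly linear in $r$ add up to $fr$. The others are convergent power series in $q$, by Theorem~\ref{thm:det} and Corollary~\ref{cor:T}. Their value at $q=0$ is the stated one, because $(2-A)\ell_*=L_*$. \qed

\section{The Lee--Yang model}\label{s:LY}

Let $\Delta=T_1$, $\Delta'=A_1$ and $m=1$. Then $A=B=\omega=1$, $P=5$, $q=r^{6/5}$ and $\ell_R=\eps$. The number $e^{\eps_*}$ is the golden ratio, and Theorem~\ref{thm:g} gives the first two terms in Theorem~\ref{thm:LY}. It remains to show that $\log g-fr$ is even in $q$. We take $\sigma=5\eta/2$, so that $R\mapsto R+i\sigma$ corresponds to $q\mapsto-q$.

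\subsection{Values on the imaginary axis}
In the neck, $Y=e^\eps$ is even, has the period $5i\eta$, and satisfies $Y(\theta+i\eta)Y(\theta-i\eta)=1+Y(\theta)$. Put $a=Y(i\eta)$ and $b=Y(3i\eta/2)$. We obtain the following values.
\[
\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\\hline
Y(ij\eta/2)&a^2-1&(b-1)^{-1}&a&b&(a-1)^{-1}&b^2-1
\end{array}
\]
By the first two entries and Corollary~\ref{cor:T}, the numbers $a$ and $b$ are convergent power series in $q$, whose constant term is the golden ratio. By Proposition~\ref{prop:transplant}, they are exchanged by $q\mapsto-q$. Formula \eqref{eq:gT} reads
\begin{equation}\label{eq:LY}
2(\log g-fr)=\psi+\log(1+a^{-1})+\log\bigl((a-1)(b-1)\bigr).
\end{equation}

\begin{lemma}\label{lemma:LY}
We have $\psi'(R+i\sigma)-\psi'(R)=\partial_R\log\dfrac{1+a^{-1}}{1+b^{-1}}$.
\end{lemma}

\begin{proof}
Apply the second identity in \eqref{eq:G} to straight contours which are horizontal over $[-\rho/4,\rho/4]$, at an arbitrary height. It shows that $G(\theta,\theta')-\phi(\theta-\theta')$ extends holomorphically to the set where $|\Re\theta|,|\Re\theta'|<\rho/4$ and $|\Im(\theta-\theta')|<2\eta$. The equation $\nabla_\theta G=-wG$ then continues $G$ meromorphically to all heights. Its poles are simple and lie on the lines $\theta=\theta'+in\eta$. The residues in $\theta$ are $-c_n(\theta')/2\pi i$, where
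\[
c_0=0,\qquad c_1=1,\qquad c_{n+1}+c_{n-1}=\bigl(1-w(\theta'+in\eta)\bigr)c_n .
\]
So $F$ is meromorphic near the imaginary axis. It is regular at $0$, and by the periodicity of $G$ also at $\pm i\sigma$. Its residue at $ij\eta/2$ is $-C_j\,\dot w(ij\eta/2)/4\pi i$, where $C_j=c_j(-ij\eta/2)$. From the table, we find
\[
C_1=1,\qquad C_2=1-a^{-2},\qquad C_3=b^{-2}-1,\qquad C_4=-1 .
\]

Let $\gamma_\pm$ be the polygonal path through $0$, $\pm1$, $\pm1+i\sigma$ and $i\sigma$. Since $F$ is even, $\int_\gamma F=\int_{\gamma_-}F$. By Proposition~\ref{prop:period}, $\int_\gamma F=-\int_{\gamma_+}F$. The residue theorem now gives
\[
2\int_\gamma F\,d\theta=\int_{\gamma_-}F\,d\theta-\int_{\gamma_+}F\,d\theta=\frac12\sum_{j=1}^4C_j\,\dot w(ij\eta/2).
\]
The terms $j=2$ and $j=4$ contribute
\[
\frac12\Bigl((1-a^{-2})\,\partial_R\frac1{1+a}-\partial_R\frac{a-1}a\Bigr)=-\frac{\dot a}{a(a+1)}=\partial_R\log(1+a^{-1}).
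\]
In the same way, the terms $j=1$ and $j=3$ contribute $-\partial_R\log(1+b^{-1})$. We conclude by Proposition~\ref{prop:jump}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LY}}
Let $\Psi(q)$ be the power series \eqref{eq:LY}. Its last summand is symmetric in $a$ and $b$. So Lemma~\ref{lemma:LY} says that $\Psi(-q)-\Psi(q)$ has derivative zero. It vanishes at $q=0$, hence identically. Thus $\log g-fr$ is a convergent power series in $q^2=r^{12/5}$. \qed

\begin{thebibliography}{99}

\bibitem{AL}
I.~Affleck and A.~W.~W. Ludwig, \emph{Universal noninteger ``ground-state degeneracy'' in critical quantum systems}, Phys. Rev. Lett. \textbf{67} (1991), 161--164.

\bibitem{CK1}
J.~Caetano and S.~Komatsu, \emph{Functional equations and separation of variables for exact $g$-function}, arXiv:2004.05071.

\bibitem{CK2}
J.~Caetano and S.~Komatsu, \emph{Crosscap states in integrable field theories and spin chains}, arXiv:2111.09901.

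\bibitem{CT}
J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DFRT}
P.~Dorey, D.~Fioravanti, C.~Rim and R.~Tateo, \emph{Integrable quantum field theory with boundaries: the exact $g$-function}, Nuclear Phys. B \textbf{696} (2004), 445--467, arXiv:hep-th/0404014.

\bibitem{DLRT}
P.~Dorey, A.~Lishman, C.~Rim and R.~Tateo, \emph{Reflection factors and exact $g$-functions for purely elastic scattering theories}, Nuclear Phys. B \textbf{744} (2006), 239--276, arXiv:hep-th/0512337.

\bibitem{DRTW}
P.~Dorey, I.~Runkel, R.~Tateo and G.~Watts, \emph{$g$-function flow in perturbed boundary conformal field theories}, Nuclear Phys. B \textbf{578} (2000), 85--122, arXiv:hep-th/9909216.

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. (2) \textbf{158} (2003), 977--1018.

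\bibitem{HISS}
Y.~Hatsuda, K.~Ito, K.~Sakai and Y.~Satoh, \emph{$g$-functions and gluon scattering amplitudes at strong coupling}, arXiv:1102.2477.

\bibitem{HR}
L.~Hilfiker and I.~Runkel, \emph{Existence and uniqueness of solutions to $Y$-systems and TBA equations}, arXiv:1708.00001.

\bibitem{IIKNS}
R.~Inoue, O.~Iyama, A.~Kuniba, T.~Nakanishi and J.~Suzuki, \emph{Periodicities of $T$-systems and $Y$-systems}, Nagoya Math. J. \textbf{197} (2010), 59--174.

\bibitem{Keller}
B.~Keller, \emph{The periodicity conjecture for pairs of Dynkin diagrams}, Ann. of Math. (2) \textbf{177} (2013), 111--170.

\bibitem{Pozsgay}
B.~Pozsgay, \emph{On $O(1)$ contributions to the free energy in Bethe Ansatz systems: the exact $g$-function}, arXiv:1003.5542.

\bibitem{QRT}
E.~Quattrini, F.~Ravanini and R.~Tateo, \emph{Integrable QFT$_2$ encoded on products of Dynkin diagrams}, arXiv:hep-th/9311116.

\bibitem{RTV}
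F.~Ravanini, R.~Tateo and A.~Valleriani, \emph{Dynkin TBA's}, Internat. J. Modern Phys. A \textbf{8} (1993), 1707--1727.

\bibitem{Zam}
Al.~B. Zamolodchikov, \emph{On the thermodynamic Bethe ansatz equations for reflectionless $ADE$ scattering theories}, Phys. Lett. B \textbf{253} (1991), 391--394.

\end{thebibliography}

\end{document}
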